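\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cov}{\mathcal{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On local large deviations for free fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The free Fermi gas is the determinantal point process on $\R^d$ whose kernel is the projection onto the functions with spectrum in a bounded set $B$. We consider the number $N(R)$ of its points in the dilate $RA$ of a Lipschitz domain $A$. We find the asymptotics of $\log\PP\{N(R)=k\}$, with the sharp constant, whenever the deviation of $k$ from the mean is either small or large in comparison with the volume, and we show that the order is $R^{d+1}$ in between. This is a fermionic counterpart of the Jancovici--Lebowitz--Manificat law. The main step is to prove that Widom's formula for the eigenvalues of space-frequency limiting operators holds uniformly for all eigenvalues at distance $\e^{-o(R)}$ from $0$ and $1$. Along the way we obtain the conjectured optimal bound on the number of such eigenvalues for sets with rough boundaries.
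\end{abstract}

\section{Introduction}

Let $A$ and $B$ be bounded measurable subsets of $\R^d$, $d\geq1$, of positive volume. Write $g(D)$ for the Fourier multiplier with symbol $g$ and put $Q_B:=\1_B(D)$. This is the orthogonal projection with kernel $(2\pi)^{-d}\int_B\e^{i\xi\cdot(x-y)}\dd\xi$. The determinantal point process with this kernel is called the {\it free Fermi gas} with {\it Fermi sea} $B$. It describes the ground state of noninteracting fermions, and it is the sine process when $B$ is an interval. Denote by $N(R)$ the number of its points in $RA$ and put $U(R):=\E[N(R)]=|A||B|(R/2\pi)^d$. Let $\lambda_1\geq\lambda_2\geq\ldots$ be the eigenvalues of the {\it limiting operator} $T_R:=\1_{RA}Q_B\1_{RA}$. By Theorem 4.5.3 in \cite{HKPV},
\begin{equation}\label{eq:bern}
N(R)\ \text{is distributed as a sum of independent Bernoulli variables with means}\ \lambda_1,\lambda_2,\ldots
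\end{equation}

Representation \eqref{eq:bern} connects the Fermi gas with decoupled random walks. Extending a theorem of Shirai \cite{Shirai}, Buraczewski, Iksanov and Marynych \cite{BIM} found the local large deviations of a decoupled renewal process. This process is also a sum of independent indicators, and a special case is the number of Ginibre points in a disk. Their idea is to read the probability of a prescribed value off the profile of the success probabilities, the exponentially small ones included. One either tilts the sum so that the value becomes its mean and applies a local limit theorem, or keeps only the most likely configuration of indicators. In \cite{BIM} the profile comes from limit theorems for random walks. For the Fermi gas it is the spectrum of $T_R$, and finding it is an old problem in its own right.

To describe what is known, put
\[
M(\omega):=\#\{j:\lambda_j>(1+\e^{\omega})^{-1}\},\qquad\omega\in\R.
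\]
For {\it fixed} $\omega$, {\it Widom's formula} states that
\begin{equation}\label{eq:widom}
M(\omega)=U(R)+(\omega+o(1))\,wR^{d-1}\log R,\qquad R\to\infty,
\end{equation}
with the constant $w$ given in \eqref{eq:w} below. It was proved for $d=1$ by Landau and Widom \cite{LW}, conjectured for $d\geq2$ by Widom \cite{W82}, and proved for piecewise smooth sets by Sobolev \cite{S13,S15}. Formula \eqref{eq:widom} governs deviations of $N(R)$ of size $O(R^{d-1}\log R)$. Larger deviations require $|\omega|\to\infty$. For two intervals this regime is well understood. The probabilities were predicted in \cite{Dyson,FS}, and rigorous results on the eigenvalues and the associated determinants can be found in \cite{BK,BDIK,KRD}. For general sets in dimension $d\geq2$ we are aware of upper bounds on $M(\omega)-M(-\omega)$ only, see \cite{IM,MRS,KL}. The best of them is due to Kulikov and Larsen \cite{KL}. It has the optimal order if one of the sets is a finite union of parallelepipeds, and in general it exceeds the conjectured order by a logarithm. On the probabilistic side, the order $R^{d+1}$ for $-\log\PP\{N(R)=0\}$ was predicted in \cite{TSZ}, and the case of two balls was computed in \cite{GLS} by separation of variables.

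We have two purposes. The first is to determine $\PP\{N(R)=k\}$ on the logarithmic scale for general domains and Fermi seas and for deviations of all sizes, as Jancovici, Lebowitz and Manificat \cite{JLM} did, on physical grounds, for Coulomb systems. The second, on which the first depends, is to extend \eqref{eq:widom} to the whole range $|\omega|=o(R)$. One case stays incomplete: for deviations comparable with the volume we obtain the order of the logarithm, but not the constant.

\section{Main results}

Let $\cov(X,r)$ be the least number of cubes of side $r$ that cover a set $X$. We call a bounded measurable set $X$ {\it admissible} if $\cov(\partial X,\varepsilon)=O(\varepsilon^{1-d})$ as $\varepsilon\to0$, that is, if $\partial X$ has finite upper Minkowski content. An admissible set has finite perimeter, and we write $\partial^*X$ for its reduced boundary and $n_X$ for the unit normal.

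Except in Theorem \ref{thm:bound}, we assume that {\it $A$ is a bounded open set with Lipschitz boundary and $B$ is an admissible set of positive volume}. Put
\begin{equation}\label{eq:w}
w:=\frac1{(2\pi)^{d+1}}\int_{\partial A}\int_{\partial^*B}|n_A(x)\cdot n_B(\xi)|\,\dd S(\xi)\,\dd S(x)\in(0,\infty),
\end{equation}
where $\dd S$ is surface measure (counting measure if $d=1$).

\subsection{Local large deviations}

The first result covers everything from the local central limit theorem up to deviations just below the volume.

\begin{theorem}\label{thm:main}
Let $k=k(R)$ be integers such that $\Delta:=k-U(R)=o(R^d)$, and put
\[
V:=wR^{d-1}\log\frac{R^d}{R^{d-1}+|\Delta|}.
\]
Then
\[
\PP\{N(R)=k\}=\frac{1+o(1)}{(2\pi V)^{1/2}}\exp\Big(-(1+o(1))\frac{\Delta^2}{2V}\Big),\qquad R\to\infty.
\]
\end{theorem}

Thus the distribution keeps a Gaussian form, but its effective variance decreases once $|\Delta|$ exceeds the surface area. The remaining deviations are treated next.

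\begin{theorem}\label{thm:far}
Let $k=k(R)$ be nonnegative integers and let $R\to\infty$.

\noindent{\rm(a)} If $k/U(R)\to b\in[0,\infty)$, $b\neq1$, then $-\log\PP\{N(R)=k\}$ lies between two positive multiples of $R^{d+1}$.

\noindent{\rm(b)} If $k/U(R)\to\infty$, then
\[
-\log\PP\{N(R)=k\}\sim\frac{2(d!)^{1/d}}{d+1}\,k^{1+1/d}\log\frac{k}{R^d}.
\]
\end{theorem}

\begin{example}
Take $k=\lfloor U(R)+R^\alpha\rfloor$. Then
\[
-\log\PP\{N(R)=k\}\sim
\begin{cases}
\dfrac{R^{2\alpha-d+1}}{2w\min\{1,d-\alpha\}\log R},&\dfrac{d-1}2<\alpha<d,\\[3mm]
\dfrac{2(d!)^{1/d}(\alpha-d)}{d+1}\,R^{\alpha(d+1)/d}\log R,&\alpha>d.
\end{cases}
\]
The first line also holds for $k=\lfloor U(R)-R^\alpha\rfloor$. If $A$ and $B$ are unit balls, then $w=1/(\pi^2(d-1)!)$.
\end{example}

\subsection{Eigenvalues of the limiting operator}

We begin with the bound conjectured in \cite{KL}.

\begin{theorem}\label{thm:bound}
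Let $A$ and $B$ be admissible. There is a constant $C$ such that
\begin{equation}\label{eq:plunge}
\#\{j:\e^{-s}<\lambda_j<1-\e^{-s}\}\leq CsR^{d-1}\log(R/s),\qquad1\leq s\leq R/2,
\end{equation}
and
\begin{equation}\label{eq:crude}
|M(\omega)-U(R)|\leq C(1+|\omega|)^dR^{d-1}\log R,\qquad\omega\in\R,\ R\geq4.
\end{equation}
\end{theorem}

The next theorem is the uniform version of Widom's formula. Put
\[
v(\omega):=wR^{d-1}\log\frac{R}{1+|\omega|}.
\]

\begin{theorem}\label{thm:sharp}
As $R/(1+|\omega|)\to\infty$,
\begin{equation}\label{eq:sharp}
M(\omega)=U(R)+\big(\omega+o(1+|\omega|)\big)v(\omega).
\end{equation}
Moreover, for every continuous function $f$ on $[0,1]$,
\begin{equation}\label{eq:weak}
\lim_{R\to\infty}\frac1{v(0)}\sum_{j\geq1}\lambda_j(1-\lambda_j)f(\lambda_j)=\int_0^1f(x)\,\dd x.
\end{equation}
\end{theorem}

\begin{remark}
Inverting \eqref{eq:sharp} gives the individual eigenvalues. With $k$, $\Delta$ and $V$ as in Theorem \ref{thm:main},
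\[
\log\frac{1-\lambda_k}{\lambda_k}=(1+o(1))\frac\Delta V+o(1).
\]
For $|\omega|=O(1)$ and piecewise smooth sets, Theorem \ref{thm:sharp} is Sobolev's theorem. We do not use that theorem. The only asymptotic input is the result of Landau and Widom for two intervals and a fixed test function.
\end{remark}

\begin{remark}
Several tools in the proofs of Theorems \ref{thm:bound} and \ref{thm:sharp} are borrowed. Decompositions according to the distance from the boundary, combined with subadditive functionals of singular values, appear in \cite{S14,KL}. Fibring over tangential frequencies goes back to Widom's treatment of a half-space \cite{W90}. Cutoffs whose order of smoothness grows with the required precision are a standard device of analytic microlocal analysis, see Section 8.4 in \cite{Hormander}. What makes the argument work for large $\omega$ is that each scale is decoupled from the others at a cost {\it linear} in $\omega$. A model problem then depends on $\omega$ alone, and it can be evaluated from the result for fixed $\omega$.
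\end{remark}

\section{Proofs}

Theorems \ref{thm:main} and \ref{thm:far} are derived first. The proofs of Theorems \ref{thm:bound} and \ref{thm:sharp} do not depend on them. The letters $C$ and $c$ denote positive constants which may change from line to line.

\subsection{Proof of Theorem \ref{thm:main}}

We follow the change of measure used in the proof of Theorem 1 in \cite{BIM}. Put
\[
\psi(\theta):=\log\E[\e^{\theta N(R)}]=\sum_{j\geq1}\log(1+(\e^\theta-1)\lambda_j),
\]
and let $\PP^{(\theta)}$ have density $\e^{\theta N(R)-\psi(\theta)}$. Under $\PP^{(\theta)}$ the Bernoulli variables in \eqref{eq:bern} remain independent and have means $\e^\theta\lambda_j/(1+(\e^\theta-1)\lambda_j)$. Their sum has mean $\psi'(\theta)$ and variance $\psi''(\theta)$, and $|\psi'''|\leq\psi''$. Furthermore,
\begin{equation}\label{eq:tilt}
\PP\{N(R)=k\}=\e^{\psi(\theta)-\theta k}\,\PP^{(\theta)}\{N(R)=k\}.
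\end{equation}

We claim that
\begin{equation}\label{eq:mean}
\psi'(\theta)-U(R)=(1+o(1))\,\theta v(\theta)\qquad\text{as }R/(1+|\theta|)\to\infty.
\end{equation}
Passing to subsequences, we may assume that $\theta$ is bounded or that $|\theta|\to\infty$.

Apply \eqref{eq:weak} to $f(x)=\e^u(1+(\e^u-1)x)^{-2}$, whose integral is $1$. This gives $\psi''(u)\sim v(0)$, locally uniformly in $u$ because $\log\psi''$ is $1$-Lipschitz. Hence \eqref{eq:mean} holds for bounded $\theta$.

If $|\theta|\to\infty$, we use the identity $\psi'(\theta)=\E[M(\theta+\zeta)]$, where $\PP\{\zeta>u\}=(1+\e^u)^{-1}$. On the event $|\zeta|\leq|\theta|^{1/2}$, relation \eqref{eq:sharp} gives $M(\theta+\zeta)-U(R)\sim\theta v(\theta)$. By \eqref{eq:crude}, the complementary event contributes $O(R^{d-1}\log R)$. This is negligible, since
\begin{equation}\label{eq:negl}
R^{d-1}\log R=o(|\theta|v(\theta))\qquad\text{if }|\theta|\to\infty\text{ and }R/|\theta|\to\infty.
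\end{equation}
The claim follows.

Put $\theta^*:=R^{1/2}+|\Delta|R^{1-d}$. Then $\theta^*=o(R)$ and $|\Delta|=o(\theta^*v(\theta^*))$. By \eqref{eq:mean}, for large $R$ there is $\theta\in(-\theta^*,\theta^*)$ with $\psi'(\theta)=k$, and $\Delta=(1+o(1))\theta v(\theta)$. With $z:=R/(1+|\theta|)$, the ratio $R^d/(R^{d-1}+|\Delta|)$ lies between $cz/\log z$ and $Cz$. Therefore $V\sim v(\theta)$.

Suppose that $\Delta\neq0$. For fixed $y\in(0,1]$, the ratio $(\psi'(y\theta)-U(R))/\Delta$ belongs to $[0,1]$ and tends to $y$ by \eqref{eq:mean}. By dominated convergence,
\[
\theta k-\psi(\theta)=\theta\Delta-\theta\int_0^1(\psi'(y\theta)-U(R))\,\dd y=(1+o(1))\frac{\theta\Delta}2=(1+o(1))\frac{\Delta^2}{2V}.
\]
If $\Delta=0$, then $\theta=0$ and the conclusion is the same.

It remains to estimate the last factor in \eqref{eq:tilt}, and we pass to subsequences again. If $\theta$ is bounded, then $\psi''(\theta)\sim V\to\infty$, and Proposition \ref{prop:bern}(a) shows that the factor is asymptotic to $(2\pi V)^{-1/2}$. If $|\theta|\to\infty$, then $\psi''(\theta)\leq\e(\psi'(\theta+1)-\psi'(\theta))\leq C|\theta|V$. By Proposition \ref{prop:bern}(b), the factor lies between $c(|\theta|V)^{-1/2}$ and $1$. Its logarithm and $\log V$ are then both $o(\theta^2V)=o(\Delta^2/V)$, so they can be absorbed in the exponent. \qed

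\subsection{Proof of Theorem \ref{thm:far}}

We need some crude information on the extreme eigenvalues, of the kind known since \cite{W64}. Translations of $A$ and $B$ do not change the spectrum, so we may assume that both sets contain $[-c_0,c_0]^d$ for some $c_0\in(0,1)$. We claim that, for integers $m\geq R\geq1$,
\begin{equation}\label{eq:taylor}
\lambda_j\leq\Big(\frac{CR}m\Big)^{2m}\ \text{ if }j>\binom{m+d-1}d,\qquad
\lambda_j\geq\Big(\frac R{Cm}\Big)^{2m}\ \text{ if }j\leq\binom{m+d}d.
\end{equation}

The numbers $\lambda_j^{1/2}$ are the singular values of the operator from $L^2(B)$ to $L^2(RA)$ with kernel $(2\pi)^{-d/2}\e^{ix\cdot\xi}$. The Taylor polynomial of degree $m-1$ of the exponential gives an operator of rank at most $\binom{m+d-1}d$. The remainder has norm at most $CR^{d/2}(CR)^m/m!$. This proves the first bound.

For the second, put $h:=c_0/(2m)$ and $\phi(x):=\prod_{i=1}^d(\sin(hx_i)/(hx_i))^{m+1}$. Let $P(x)=\sum_{|\alpha|\leq m}c_\alpha(x/R)^\alpha$ with $\max|c_\alpha|=1$. The function $P\phi$ has spectrum in $B$. Since $|u|^{l}|\sin u/u|^m\leq1$ for $0\leq l\leq m$, we have $\|P\phi\|_2\leq(Cm/R)^m$. On $[-c_0R,c_0R]^d$ we have $\phi\geq C^{-m}$, and the $L^2$-norm of $P$ over this cube is at least $C^{-m}$, as the expansion in Legendre polynomials shows. The min-max principle for $Q_B\1_{RA}Q_B$ completes the proof of \eqref{eq:taylor}.

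Enclosing $RA$ and $B$ in slabs orthogonal to the first axis shows that $\lambda_1$ is at most the top eigenvalue for two intervals whose lengths have product $CR$. Hence $1-\lambda_1\geq\e^{-CR}$ by Fuchs' asymptotics \cite{Fuchs}. At most $2U(R)$ eigenvalues exceed $1/2$, and $1-x\geq\e^{-2x}$ on $[0,1/2]$. Keeping only the configuration with $k$ initial successes, as in \cite{Shirai,BIM}, we obtain
\begin{equation}\label{eq:block}
\PP\{N(R)=k\}\geq\prod_{j\leq k}\lambda_j\prod_{j>k}(1-\lambda_j)\geq\e^{-CR^{d+1}}\prod_{j\leq k}\lambda_j.
\end{equation}

(a) By \eqref{eq:taylor}, $\lambda_j\geq\e^{-CR}$ for $j\leq k$, so \eqref{eq:block} gives the lower bound on the probability. For the upper bound, take $\theta=\pm\varepsilon R$ with the sign of $b-1$. For small $\varepsilon$ and large $R$, convexity and \eqref{eq:mean} give
\[
\psi(\theta)-\theta U(R)\leq\theta(\psi'(\theta)-U(R))\leq2w\varepsilon^2\log(1/\varepsilon)R^{d+1}.
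\]
On the other hand, $\theta(k-U(R))\geq c\varepsilon R^{d+1}$. Fix a small $\varepsilon$ and use \eqref{eq:tilt}.

(b) By \eqref{eq:taylor},
\[
-\log\lambda_j\sim f(j):=\frac2d(d!\,j)^{1/d}\log\frac j{R^d}\qquad\text{as }j/R^d\to\infty.
\]
As the eigenvalues are monotone, it follows that $-\sum_{j\leq k}\log\lambda_j\sim\frac d{d+1}kf(k)$, which is the asserted expression. It dominates both $R^{d+1}$ and $k$. Also, $\log(\lambda_k/\lambda_j)\geq(j/k)^{1/d}$ for $j>2k$ and large $R$, whence $\sum_{j>k}\lambda_j/\lambda_k\leq Ck$. Now \eqref{eq:tilt} with $\e^\theta=1/\lambda_k$ yields
\[
\PP\{N(R)=k\}\leq\lambda_k^k\prod_{j\geq1}\Big(1+\frac{\lambda_j}{\lambda_k}\Big)\leq\e^{Ck}\prod_{j\leq k}\lambda_j.
\]
Together with \eqref{eq:block}, this finishes the proof. \qed

\subsection{Proof of Theorem \ref{thm:bound}}

Let $s\geq1$. For an operator $G$ with singular values $\sigma_j(G)$, define its rank at precision $\e^{-s}$ by
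\[
\rk_s(G):=\sum_{j\geq1}\min\{1,\e^s\sigma_j(G)\}=\min\{\operatorname{rank}G_1+\e^s\|G_2\|_1:\ G=G_1+G_2\}.
\]
Here $\|\cdot\|_1$ is the trace norm. The equality follows by truncating the singular value expansion and from $\sigma_{j+\operatorname{rank}G_1}(G)\leq\sigma_j(G_2)$. Thus $\rk_s$ is countably subadditive, is invariant under taking adjoints, and does not increase under multiplication by contractions. Also, $\rk_s(aG)\leq\max\{1,|a|\}\rk_s(G)$ for scalars $a$, and $\|G\|_1\leq\rk_s(G)$ if $\|G\|\leq1$. No constant below depends on $s$, $r$ or $R$.

\begin{lemma}\label{lem:cubes}
If $X$ is a cube of side $r$ and $|g|\leq1$, then
\[
\rk_s(\1_Xg(D))\leq Cs^d\sum_\Xi\sup_\Xi\min\{1,\e^s|g|\},
\]
where $\Xi$ runs over a grid of cubes of side $s/r$.
\end{lemma}

\begin{proof}
It suffices to show that $\rk_s(\1_XQ_\Xi)\leq Cs^d$. Indeed, then also $\|\1_XQ_\Xi\|_1\leq Cs^d$, and we can sum over $\Xi$.

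We may centre both cubes at the origin and consider the kernel $\e^{ix\cdot\xi}$ on $X\times\Xi$, where $|x\cdot\xi|\leq ds/4$. The $n$th term of the exponential series has rank at most $(n+1)^{d-1}$ and Hilbert--Schmidt norm at most $s^{d/2}(ds/4)^n/n!$. If $C_1=C_1(d)$ is large, the terms with $n\geq C_1s$ therefore have total trace norm at most $\e^{-s}$. The other terms have total rank at most $Cs^d$.
\end{proof}

We say that $G$ has {\it range} $r$ if $\1_XG\1_Y=0$ whenever $\dist(X,Y)\geq r$. In the next two lemmas the frequency sets are arbitrary measurable sets, possibly unbounded.

\begin{lemma}\label{lem:range}
For every $B\subset\R^d$ and $r>0$ there is a function $g=g_{B,r}$ with $|g|\leq1$ such that $Q_B-g(D)$ is a contraction of range $r$ and
\begin{equation}\label{eq:g}
\min\{1,\e^s|g(\xi)|\}\leq C\Big(1+\frac rs\dist(\xi,\partial B)\Big)^{-d-1}.
\end{equation}
Consequently, $\rk_s(\1_Xg(D))\leq Cs^d\cov(\partial B,s/r)$ for every cube $X$ of side $r$.
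\end{lemma}

\begin{proof}
Put $n:=\lceil s\rceil+d+1$ and $h:=r/(4nd^{1/2})$. Let $\gamma$ be the probability density proportional to $\prod_i(\sin(h\xi_i)/(h\xi_i))^{2n}$, and put $g:=\1_B-\1_B*\gamma$. The Fourier transform of $\gamma$ is supported in the ball of radius $r/2$. Hence $(\1_B*\gamma)(D)$ is a contraction of range $r$.

Since $\sin u/u\geq1/2$ on $[-1,1]$, the $\gamma$-measure of $\{|h\xi_i|\geq y\}$ is at most $2(2/y)^{2n-1}$. For $y\geq2\e$ this does not exceed $2\e^{-s}(2/y)^{d+1}$. Now $|g(\xi)|$ is at most the $\gamma$-measure of the complement of the open ball of radius $\dist(\xi,\partial B)$ about the origin, and $h\geq cr/s$. This gives \eqref{eq:g}. The last claim follows from Lemma \ref{lem:cubes}, because each cube in a covering of $\partial B$ contributes a bounded amount to the sum over $\Xi$.
\end{proof}

By a {\it word} we mean an operator $G=f_0Q_{B_1}f_1\cdots Q_{B_n}f_n$, where the $f_i$ are multiplications by functions bounded by $1$.

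\begin{lemma}\label{lem:word}
If $G$ is a word and $\dist(X,Y)\geq r$, then
\[
\rk_s(\1_XG\1_Y)\leq Cs^d\,\cov(X,r)\max_i\cov(\partial B_i,s/r),
\]
where $C$ depends only on $n$ and $d$. In particular, if all $B_i$ equal a fixed admissible set and $r\geq s$, then
\begin{equation}\label{eq:word}
\rk_s(\1_XG\1_Y)\leq Csr^{d-1}\cov(X,r).
\end{equation}
\end{lemma}

\begin{proof}
Put $r':=r/(n+1)$. Going from left to right, replace each $Q_{B_i}$ in $\1_XG\1_Y$ by $Q_{B_i}-g_{B_i,r'}(D)$. The final product vanishes. The change at the $i$th step contains the factor $g_{B_i,r'}(D)$, and all Fourier multipliers to the left of it have range $r'$. We may therefore insert $\1_{X'}$ in front of this factor, where $X'$ is the $r$-neighbourhood of $X$. Since $\cov(X',r')\leq C\cov(X,r)$, Lemma \ref{lem:range} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Put $\Omega:=RA$ and $\rho(x):=\dist(x,\partial\Omega)$. Split $\Omega$ into the set where $\rho\leq s$ and the {\it layers}
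\[
X_u:=\{x\in\Omega:u<\rho(x)\leq2u\},\qquad u=s,2s,4s,\ldots
\]
There are at most $C\log(R/s)$ nonempty layers, and $\cov(X_u,u)\leq C(R/u)^{d-1}$. By \eqref{eq:word},
\begin{equation}\label{eq:layer}
\rk_s(\1_{X_u}Q_B\1_{\Omega^c})\leq CsR^{d-1}.
\end{equation}
The set $\{\rho\leq s\}$ is covered by $C(R/s)^{d-1}$ cubes of side $s$. As $B$ is bounded, Lemma \ref{lem:cubes} shows that this set obeys \eqref{eq:layer} too. Hence
\[
\rk_s(\1_\Omega Q_B\1_{\Omega^c})\leq CsR^{d-1}\log(R/s).
\]
The singular values of this operator are the numbers $(\lambda_j(1-\lambda_j))^{1/2}$, and \eqref{eq:plunge} follows.

The choice $s=1$ gives $|M(0)-U(R)|\leq2\sum_j\lambda_j(1-\lambda_j)\leq CR^{d-1}\log R$. Together with \eqref{eq:plunge} for $s=|\omega|+1$, this proves \eqref{eq:crude} for $|\omega|\leq R/4$. For $|\omega|>R/4$ we have $U(R)\leq C|\omega|^d$. With the same $s$, Lemma \ref{lem:cubes} gives $M(\omega)\leq\rk_s(\1_\Omega Q_B)\leq Cs^d$.
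\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

Let $\mathcal F_s$ be the class of nondecreasing functions $F$ on $\R$ which vanish at $0$, are differentiable at $0$, satisfy $\sup F-\inf F\leq1$, and have Lipschitz constant at most $\e^s$. For self-adjoint trace class operators $G$, $G'$ and $F\in\mathcal F_s$,
\begin{equation}\label{eq:pert}
|\tr F(G)-\tr F(G')|\leq\rk_s(G-G').
\end{equation}
To see this, split $G-G'$ spectrally at the level $\e^{-s}$. By interlacing, each rank one perturbation changes $\tr F$ by at most $1$. By Lidskii's inequality, the remaining part changes it by at most $\e^s$ times its trace norm.

We shall deduce the theorem from the following trace formula.

\begin{proposition}\label{prop:trace}
Let $p$ be a real polynomial with $p(0)=p(1)=0$. As $R/s\to\infty$ with $s\geq1$, uniformly in $F\in\mathcal F_s$,
\[
\tr F(p(T_R))=wR^{d-1}\log(R/s)\Big(\int_0^1\frac{F(p(x))}{x(1-x)}\,\dd x+o(s)\Big).
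\]
\end{proposition}

Write $p(x)=x(1-x)p_0(x)$ and $p[H,B]:=p(\1_HQ_B\1_H)$. This operator is a linear combination of words, and
\begin{equation}\label{eq:factor}
p[H,B]=\1_HQ_B\1_{H^c}\cdot Q_B\1_H\,p_0(\1_HQ_B\1_H).
\end{equation}
In particular, $\rk_s(\1_Xp[H,B])\leq C\rk_s(\1_XQ_B\1_{H^c})$ for $X\subset H$.

Fix a large number $K$. From now on, constants $C$, $c$ and those implied by $O(\cdot)$ may depend on $A$, $B$ and $p$, but not on $K$, $F$, $s$, $r$ or $R$. Dependence on $K$ is indicated by $O_K(\cdot)$.

We start in dimension one. For $r>0$, $I:=(r,Kr)$ and $B'\subset\R$, put
\[
\tau(B'):=\1_I\,p[(0,\infty),B']\,\1_I,\qquad c_K(F):=\tr F\big(\tau((0,\infty))\big).
\]
By dilation invariance, $c_K(F)$ does not depend on $r$. Modulation and complex conjugation show that every half-line $B'$ gives the same value.

\begin{lemma}\label{lem:line}
Let $B'$ be a finite union of nondegenerate intervals with disjoint closures, having $m$ finite endpoints in total. Then $\rk_s(\tau(B'))\leq Cms\log K$, and in particular $|c_K(F)|\leq Cs\log K$. If the endpoints are at least $4\kappa$ apart and $r/s\geq CK/\kappa$, then
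\[
|\tr F(\tau(B'))-m\,c_K(F)|\leq Cms,\qquad F\in\mathcal F_s.
\]
\end{lemma}

\begin{proof}
The first claim follows by cutting $I$ into dyadic intervals and using \eqref{eq:factor} and Lemma \ref{lem:word}.

For the second, we use Lemma \ref{lem:word} with space and frequency interchanged. The sets $I$ and $(0,\infty)$ have at most two boundary points. Hence, if $G$ is a product of boundedly many factors, each of which is $\1_I$, $\1_{(0,\infty)}$ or a Fourier multiplier bounded by $1$, then
\begin{equation}\label{eq:dual}
\rk_s(Q_XGQ_Y)\leq Cs\quad\text{whenever }\operatorname{diam}X\leq2\kappa\text{ and }\dist(X,Y)\geq\kappa/2.
\end{equation}

Let $\xi_1,\ldots,\xi_m$ be the endpoints. Put $\Pi_i:=Q_{[\xi_i-\kappa,\xi_i+\kappa]}$ and $\Pi:=\sum_i\Pi_i$. Let $B_i$ be the half-line with endpoint $\xi_i$ which agrees with $B'$ near $\xi_i$.

By Lemma \ref{lem:range}, $\1_IQ_{B'}\1_{(-\infty,0]}=\1_Ig(D)\1_{(-\infty,0]}$ with $g=g_{B',r}$. Write $g=g_0+g_1+\ldots+g_m$, where $g_i$, $i\geq1$, is the restriction of $g$ to $\{|\xi-\xi_i|\leq\kappa/2\}$. Lemma \ref{lem:cubes} and \eqref{eq:g} give
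\[
\rk_s(\1_Ig_0(D))\leq CKs\cdot\frac{ms}{\kappa r}\leq Cms.
\]
By \eqref{eq:dual} and taking adjoints, $\rk_s((1-\Pi)\1_Ig_i(D))\leq Cs$ for $i\geq1$. In view of \eqref{eq:factor}, $\rk_s((1-\Pi)\tau(B'))\leq Cms$. As $\tau(B')$ is self-adjoint, and the same argument applies to $B_i$, we obtain
\[
\rk_s(\tau(B')-\Pi\tau(B')\Pi)\leq Cms,\qquad\rk_s(\tau(B_i)-\Pi_i\tau(B_i)\Pi_i)\leq Cs.
\]
Next, \eqref{eq:dual} gives $\rk_s(\Pi_i\tau(B')(\Pi-\Pi_i))\leq Cs$. Finally, $\tau(B')-\tau(B_i)$ is a telescoping sum of boundedly many terms containing the factor $Q_{B'}-Q_{B_i}$. The symbol of this factor vanishes within distance $4\kappa$ of $\xi_i$, so $\rk_s(\Pi_i(\tau(B')-\tau(B_i)))\leq Cs$ by \eqref{eq:dual}.

Thus $\tau(B')$ differs from the orthogonal sum $\sum_i\Pi_i\tau(B_i)\Pi_i$ by an operator with $\rk_s\leq Cms$. It remains to apply \eqref{eq:pert}.
\end{proof}

Next we treat a flat boundary in $\R^d$. Write $x=(y,t)\in\R^{d-1}\times\R$, and let $L$ be a Lipschitz constant for $\partial A$. If $d=1$, then $\R^{d-1}$ is a point of measure $1$, and all statements involving $y$ are void. Put
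\[
\ell:=K^2r,\qquad\ell':=\ell+2Kr,\qquad\beta(a):=\int_{\partial^*B}|(-a,1)\cdot n_B|\,\dd S,\quad a\in\R^{d-1}.
\]

\begin{lemma}\label{lem:flat}
Let $|a|\leq L$, $H:=\{t>a\cdot y\}$ and $E:=\{y\in(0,\ell)^{d-1},\ r<t-a\cdot y<Kr\}$. If $r/s$ exceeds a threshold depending only on $a$, $K$, $B$ and $p$, then
\[
\tr F(\1_E\,p[H,B]\,\1_E)=\Big(\frac{\ell'}{2\pi}\Big)^{d-1}\big(c_K(F)\beta(a)+O(s)\big),\qquad F\in\mathcal F_s.
\]
\end{lemma}

\begin{proof}
The shear $(y,t)\mapsto(y,t-a\cdot y)$ turns $H$ into $\{t>0\}$ and $E$ into $(0,\ell)^{d-1}\times I$. It turns $B$ into a set which is admissible uniformly in $|a|\leq L$ and has the fibres
\[
B_\zeta:=\{u\in\R:(\zeta-au,u)\in B\},\qquad\zeta\in\R^{d-1}.
\]
By the slicing theorem for sets of finite perimeter (Section 3.11 in \cite{AFP}), almost every $B_\zeta$ is, up to a null set, a finite union of intervals, and the number $m(\zeta)$ of its endpoints satisfies $\int m(\zeta)\,\dd\zeta=\beta(a)$. After the shear, the compression of $p[H,B]$ to $\R^{d-1}\times I$ is the Fourier multiplier in $y$ with operator-valued symbol $\tau(B_\zeta)$. Let $G_n$ be its compression to $(0,n\ell')^{d-1}\times I$.

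Suppose that $d\geq2$. Cut $(0,n\ell')^{d-1}$ into $n^{d-1}$ cubes of side $\ell'$ and remove from each a margin of width $Kr$. For $u\in[r,Kr]$, the product of one margin with $(u,2u)$ is covered by $C\ell^{d-1}/(Ku^{d-1})$ cubes of side $u$. By \eqref{eq:factor} and \eqref{eq:word}, deleting one margin from $G_n$ therefore costs at most $Cs\ell^{d-1}K^{-1}\log K$ in $\rk_s$.

What is left are $n^{d-1}$ translates of $(0,\ell)^{d-1}\times I$ at mutual distances at least $Kr$. Each is covered by $CK^{d-1}$ cubes of side $Kr$. By \eqref{eq:word}, deleting the off-diagonal blocks costs at most $Cs\ell^{d-1}$ per translate. Hence \eqref{eq:pert} gives
\[
n^{1-d}\tr F(G_n)=\tr F(\1_E\,p[H,B]\,\1_E)+O(s\ell^{d-1}).
\]
By Lemma \ref{lem:line}, $\int\|\tau(B_\zeta)\|_1\,\dd\zeta<\infty$. Letting $n\to\infty$ and using Proposition \ref{prop:szego}, we get
\[
\tr F(\1_E\,p[H,B]\,\1_E)=\Big(\frac{\ell'}{2\pi}\Big)^{d-1}\Big(\int\tr F(\tau(B_\zeta))\,\dd\zeta+O(s)\Big).
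\]
For $d=1$ this is trivially true.

Choose $\kappa>0$ so small that the fibres having two endpoints less than $4\kappa$ apart contribute at most $1/\log K$ to $\int m(\zeta)\,\dd\zeta$. Apply the first claim of Lemma \ref{lem:line} to these fibres and the second claim to all the others.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trace}]
We keep the notation $\Omega$, $\rho$ and $X_u$ from the proof of Theorem \ref{thm:bound}.

\noindent{\sc Step 1: patches.} Put $\eta:=K^{-2d-1}$. Apply Lebesgue's differentiation theorem and Vitali's covering theorem in one chart of $\partial A$ after another. This yields finitely many disjoint compact sets $\Sigma_i\subset\partial A$ with the following properties.
\begin{itemize}
\item The part of $\partial A$ outside $\bigcup_i\Sigma_i$ has surface measure at most $\eta$.
\item In suitable Cartesian coordinates, $\Sigma_i$ is the graph of an $L$-Lipschitz function $\phi_i$ over a closed cube $D_i$, and $A$ coincides with $\{t>\phi_i(y)\}$ in a neighbourhood of $\Sigma_i$.
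\item $\int_{D_i}|\nabla\phi_i-a_i|^d\,\dd y\leq\eta|D_i|$ for some vector $a_i$ with $|a_i|\leq L$.
\end{itemize}
Let $\beta_i$ be the function $\beta$ in the coordinates of $\Sigma_i$. It is Lipschitz, and $\int_{D_i}\beta_i(\nabla\phi_i)\,\dd y$ is the contribution of $\Sigma_i$ to the double integral in \eqref{eq:w}. Therefore
\begin{equation}\label{eq:riemann}
\sum_i|D_i|\,\beta_i(a_i)=(2\pi)^{d+1}w+O(1/K).
\end{equation}

\noindent{\sc Step 2: cells.} By {\it scales} we mean the numbers $r=(\Lambda K)^js$, $j\in\mathbb N$, which lie in $[s/\varepsilon,\varepsilon R]$. Here $\Lambda$ is a large constant depending only on $L$, and $\varepsilon$ is small in terms of $K$ and the patches. In particular, Lemma \ref{lem:flat} applies to every scale and every $a_i$. The number of scales is
\[
J=\frac{\log(R/s)}{\log(\Lambda K)}+O_K(1).
\]

Given a scale $r$ and a patch $\Sigma_i$, fill $RD_i$ with a grid of cubes of side $\ell'$, leaving out only a strip of width $\ell'$ along its boundary. Call a cube $\Box$ of this grid {\it good} if there is $b\in\R$ such that
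\[
|R\phi_i(y/R)-a_i\cdot y-b|\leq r/2,\qquad y\in\Box.
\]
By Morrey's inequality, the mean of $|\nabla\phi_i(y/R)-a_i|^d$ over a cube which is not good is at least $cK^{-2d}$. Hence the good cubes fill a proportion $1-O(1/K)$ of $RD_i$. To each good cube attach the {\it cell} and the half-space
\[
E:=\{y\in\Box^\circ,\ r<t-a_i\cdot y-b<Kr\},\qquad H_E:=\{t>a_i\cdot y+b\},
\]
where $\Box^\circ$ is the concentric cube of side $\ell$.

We have $E\subset\Omega$ and $cr\leq\rho\leq CKr$ on $E$. By the choice of $\Lambda$ and $\varepsilon$, a cell of scale $r$ is at distance at least $Kr$ from every other cell of the same or a larger scale. The sum of $\ell^{d-1}$ over the cells of one scale is $O(R^{d-1})$.

\noindent{\sc Step 3: decoupling.} We claim that
\begin{equation}\label{eq:decouple}
\rk_s\Big(p(T_R)-\sum_E\1_E\,p[H_E,B]\,\1_E\Big)\leq\big(CJ+O_K(1)\big)sR^{d-1}.
\end{equation}
We pass from $p(T_R)=p[\Omega,B]$ to the sum in three moves.

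First, we compress $p(T_R)$ to the union $\mathcal E$ of all cells. By \eqref{eq:factor}, this costs at most $C\rk_s(\1_{\Omega\setminus\mathcal E}Q_B\1_{\Omega^c})$. Call a layer $X_u$ {\it inner} if $C_Lr\leq u\leq Kr/C_L$ for some scale $r$, where $C_L$ is a large constant depending only on $L$. There are $O(J)+O_K(1)$ other layers. Each of them, and also the set $\{\rho\leq s\}$, costs at most $CsR^{d-1}$ by \eqref{eq:layer}.

Now let $X_u$ be an inner layer and $r$ its scale. Let $\Gamma$ be the part of $\partial\Omega$ which does not lie over $\Box^\circ$ for any good cube of scale $r$. Since $t-R\phi_i(y/R)$ is comparable with $\rho$ near $R\Sigma_i$, every point of $X_u\setminus\mathcal E$ is within distance $2u+CLu$ of $\Gamma$. The points of $\partial\Omega$ within distance $u$ of $\Gamma$ lie outside the patches, or over the omitted strips, or over cubes which are not good, or over the $2Kr$-neighbourhoods of the faces of the grid. Their surface measure is therefore $O(R^{d-1}/K)$. A ball of radius $u/2$ centred on $\partial\Omega$ carries surface measure at least $cu^{d-1}$. Taking a maximal $u$-separated subset of $\Gamma$, we conclude that
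\[
\cov(X_u\setminus\mathcal E,u)\leq CK^{-1}(R/u)^{d-1}.
\]
By \eqref{eq:word}, an inner layer costs at most $CsR^{d-1}/K$. There are $O(\log K)$ of them for each scale, so the first move is within the bound \eqref{eq:decouple}.

Second, we delete the blocks $\1_Ep(T_R)\1_{E'}$ with $E\neq E'$. Order the cells by increasing scale. The cell $E$ is at distance at least $Kr$ from the union of all later cells, and $\cov(E,Kr)\leq CK^{d-1}$. By \eqref{eq:word}, the cost is at most $Cs\ell^{d-1}$ per cell.

Third, we replace $\1_Ep[\Omega,B]\1_E$ by $\1_Ep[H_E,B]\1_E$. The difference is a telescoping sum of boundedly many multiples of operators $\1_EG(\1_\Omega-\1_{H_E})G'\1_E$, where $G$ and $G'$ are words. The function $\1_\Omega-\1_{H_E}$ vanishes outside $Z_1\cup Z_2$, where
\[
Z_1:=\{y\in\Box,\ |t-a_i\cdot y-b|\leq r/2\},\qquad Z_2:=\{x:\dist(x,E)\geq Kr\}.
\]
We have $\dist(Z_1,E)\geq cr$ and $\cov(Z_1,cr)\leq C(\ell/r)^{d-1}$. Thus \eqref{eq:word}, applied to the adjoint, gives $\rk_s(\1_EG\1_{Z_1})\leq Cs\ell^{d-1}$. The same bound holds for $Z_2$, as in the second move. Summing over the cells proves \eqref{eq:decouple}.

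\noindent{\sc Step 4: identification of the constant.} The sum in \eqref{eq:decouple} is orthogonal. We combine \eqref{eq:pert}, \eqref{eq:decouple}, Lemma \ref{lem:flat} and \eqref{eq:riemann}, and recall that $|c_K(F)|\leq Cs\log K$. This gives
\[
\tr F(p(T_R))=JR^{d-1}\big(4\pi^2w\,c_K(F)+O(s)\big)+O_K(sR^{d-1}).
\]
Hence, for all $s\geq1$ and $F\in\mathcal F_s$,
\begin{equation}\label{eq:almost}
\Big|\frac{\tr F(p(T_R))}{R^{d-1}\log(R/s)}-4\pi^2w\,\frac{c_K(F)}{\log K}\Big|\leq\frac{Cs}{\log K},
\end{equation}
provided that $R/s$ exceeds a threshold which does not depend on $s$ or $F$.

The number $c_K(F)$ does not depend on $d$, $A$ or $B$. Apply \eqref{eq:almost} with $d=1$ and $A=B=(0,1)$, so that $w=\pi^{-2}$, and let $R\to\infty$ with $s$, $F$ and $K$ fixed. The function $F(p(x))/(x(1-x))$ extends continuously to $[0,1]$, so Proposition \ref{prop:LW} yields
\[
\Big|\int_0^1\frac{F(p(x))}{x(1-x)}\,\dd x-4\pi^2\frac{c_K(F)}{\log K}\Big|\leq\frac{Cs}{\log K}.
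\]
This holds for every $s\geq1$ and $F\in\mathcal F_s$, with $C$ depending only on $p$. Substitute it into \eqref{eq:almost} for the original sets $A$ and $B$. Since $K$ can be taken arbitrarily large, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take $s=1$ and $F(x)=\max\{-1/2,\min\{x,1/2\}\}$ in Proposition \ref{prop:trace}. This proves \eqref{eq:weak} for every polynomial $f$ with $\max_{[0,1]}|f|\leq1$. By linearity and Weierstrass' theorem, it holds for all continuous $f$. Thus the measures $v(0)^{-1}\sum_j\lambda_j(1-\lambda_j)\delta_{\lambda_j}$ converge weakly to Lebesgue measure on $[0,1]$.

For fixed $\omega$, put $x_\omega:=(1+\e^\omega)^{-1}$. The function $(\1_{\{x>x_\omega\}}-x)/(x(1-x))$ is bounded, has a single jump, and has integral $\omega$. Hence $(M(\omega)-U(R))/v(0)\to\omega$. By monotonicity the convergence is locally uniform in $\omega$. This is \eqref{eq:sharp} for bounded $\omega$.

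Now let $\omega\to+\infty$ and $R/\omega\to\infty$. Take $p(x)=x(1-x)(1-2x)$ and $F_s(x)=\max\{0,\min\{\e^sx-1,1\}\}$, which belongs to $\mathcal F_s$. On $[0,1]$ we have
\[
\1_{[6\e^{-s},\,1/4]}\leq F_s\circ p\leq\1_{(\e^{-s},\,1/2)},\qquad\int_0^1\frac{F_s(p(x))}{x(1-x)}\,\dd x=s+O(1).
\]
By Theorem \ref{thm:bound}, there are $O(R^{d-1}\log R)$ eigenvalues in $[1/4,1/2]$, and $M(0)=U(R)+O(R^{d-1}\log R)$. Consequently, up to errors of this order, $M(\omega)-U(R)$ lies between $\tr F_{\omega-3}(p(T_R))$ and $\tr F_{\omega+3}(p(T_R))$. By Proposition \ref{prop:trace}, both traces are asymptotic to $\omega v(\omega)$. The errors are negligible by the elementary relation \eqref{eq:negl}.

The case $\omega\to-\infty$ is treated in the same way with the polynomial $p(1-x)$. A subsequence argument completes the proof.
\end{proof}

\section{Appendix}

We collect three auxiliary facts. The first is the theorem of Landau and Widom \cite{LW}. They prove it for polynomials $f$, and the general case follows from Weierstrass' theorem.

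\begin{proposition}\label{prop:LW}
Let $d=1$ and $A=B=(0,1)$. For every continuous function $f$ on $[0,1]$,
\[
\lim_{R\to\infty}\frac1{\log R}\sum_{j\geq1}\lambda_j(1-\lambda_j)f(\lambda_j)=\frac1{\pi^2}\int_0^1f(x)\,\dd x.
\]
\end{proposition}

The second concerns sums of indicators.

\begin{proposition}\label{prop:bern}
Let $Y$ be a finite or infinite sum of independent Bernoulli variables, with integer mean $k$ and variance $\sigma^2$.

\noindent{\rm(a)} Uniformly over such sums, $\PP\{Y=k\}\sim(2\pi\sigma^2)^{-1/2}$ as $\sigma\to\infty$.

\noindent{\rm(b)} $\PP\{Y=k\}\geq3/(4(4\sigma+1))$.
\end{proposition}

\begin{proof}
Part (a) is Bender's local limit theorem \cite{Bender}, in the form given in the appendix of \cite{BIM}. For a finite sum, an integer mean is a mode \cite{Darroch}. For an infinite sum this follows by replacing a remote tail with one Bernoulli variable of the same mean and passing to the limit. Part (b) now follows from Chebyshev's inequality.
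\end{proof}

The third is the first Szeg\H{o} theorem for operator-valued symbols.

\begin{proposition}\label{prop:szego}
Let $G$ be a Fourier multiplier on $\R^q$ whose symbol $\tau(\zeta)$ is self-adjoint and uniformly bounded, with $\int\|\tau(\zeta)\|_1\,\dd\zeta<\infty$. Let $\chi$ be the indicator of $(0,l)^q$. If $F(x)/x$ extends to a continuous function, then
\[
\lim_{l\to\infty}l^{-q}\tr F(\chi G\chi)=(2\pi)^{-q}\int\tr F(\tau(\zeta))\,\dd\zeta.
\]
\end{proposition}

\begin{proof}
We have $\tr\chi G^n\chi=(l/2\pi)^q\int\tr\tau(\zeta)^n\,\dd\zeta$. The trace norm of $\chi G^n\chi-(\chi G\chi)^n$ is at most a constant times the squared Hilbert--Schmidt norm of $(1-\chi)G\chi$. The latter is $o(l^q)$ by dominated convergence, since the Hilbert--Schmidt norm of the convolution kernel of $G$ is square integrable. This proves the claim for polynomials $F$. In general, approximate $F(x)/x$ uniformly by polynomials and use $\|\chi G\chi\|_1\leq(l/2\pi)^q\int\|\tau(\zeta)\|_1\,\dd\zeta$.
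\end{proof}

\end{document}
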